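\documentclass[10pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\title[Rigid Dualizing Complexes without Perverse Sheaves]
{Rigid Dualizing Complexes on Noncommutative Ringed Schemes
without Perverse Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\en}{\mathrm{e}}
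\newcommand{\op}{\mathrm{op}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dbc}{\mathsf{D}^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
Yekutieli and Zhang proved that a separated differential
quasi-coherent ringed scheme of finite type over a field carries a
unique rigid dualizing complex. We derive this directly from Van den
Bergh's theorem on filtered algebras. The local complexes glue because
their self-extensions are Hochschild cohomology groups, and so vanish
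in negative degrees. Perverse sheaves are not used, and the rigid
perverse t-structure comes out as a corollary.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Grothendieck's dualizing complexes \cite{RD} were carried over to
noncommutative algebras in \cite{Ye1}. An algebra $A$ over a field
$\kk$ can have many dualizing complexes $R$. Van den Bergh \cite{VdB}
singled one out by asking for an isomorphism
\[ \rho : R \iso \RHom_{A^{\en}}(A, R \otimes R) . \]
He called such complexes {\em rigid}, and constructed them for a large
class of filtered algebras.

In \cite{YZ3} Yekutieli and Zhang globalized this theory to
{\em differential quasi-coherent ringed schemes of finite type}. These
are pairs $(X, \cA)$, with $X$ a finite type $\kk$-scheme and $\cA$ a
sheaf of rings on it, such as a coherent $\cO_X$-algebra or the
enveloping algebra of a coherent Lie algebroid. A rigid dualizing
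complex over $\cA$ is a complex on $X^2$, supported on the diagonal,
which is rigid over all affine open sets of $X$ in a compatible way
(Definition \ref{dfn:global}). Our purpose is to give a simpler proof
of their main theorem, restated below as Theorem \ref{thm:main}.

\begin{thm} \label{thm:A}
Every separated differential quasi-coherent ringed scheme of finite
type over $\kk$ has a rigid dualizing complex $(\cR, \brho)$, and any
two are uniquely isomorphic.
\end{thm}

There are two difficulties. The rigid dualizing complexes of the rings
$A = \Gamma(U, \cA)$ must be shown to live on the diagonal, and then
they must be glued, although they are only objects of derived
categories. For the first point \cite{YZ3} relies on
\cite[Theorem 8.14]{YZ2}. For the second, it uses the rigid dualizing
complexes of the rings $A^{\en}$ to define local t-structures on $X^2$,
glues these t-structures, and proves that the hearts form a stack. It
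then invokes \cite[Theorem 8.9]{YZ2}, which places the complexes to be
glued in the hearts.

We replace all the work with t-structures by the formula
\[ \Ext^i_{A^{\en}}(R, R) \cong \Ext^i_{A^{\en}}(A, A) , \]
which holds for any dualizing complex by one adjunction. The right
side vanishes for $i < 0$, and this is all that gluing requires. The
support is controlled by the next result (Theorem \ref{thm:support}),
which we deduce from rigidity alone, without filtrations.

\begin{thm} \label{thm:B}
Suppose $A$ and $A^{\en}$ are noetherian, $R$ is a rigid dualizing
complex over $A$, and $c \in A$. If $\ad(c) = [c, -]$ is locally
nilpotent on $A$, then it is locally nilpotent on every $\rH^i R$.
\end{thm}

No result of \cite{YZ2} or \cite{YZ3} is assumed. Beyond textbook
material we use only Van den Bergh's existence theorem, and the
uniqueness and biduality theorems for rings. These are stated in
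Theorem \ref{thm:known}, and the original proof rests on them too.

Several ideas are borrowed. Gluing in the absence of negative
extensions is due to Beilinson, Bernstein and Deligne
\cite[3.2.4]{BBD}, and \cite{St} applies it to commutative dualizing
complexes. We prove the case we need by the usual cone construction,
which also occurs in \cite[Section 10.2]{KS} and
\cite[Section 4]{YZ3}. The proof of Theorem \ref{thm:B} starts by
showing that $R$ is a unit for the operation
$\RHom_{A^{\en}}(A, - \otimes -)$. This kind of computation goes back to
\cite{VdB}, and related formulas appear in \cite{AILN}, \cite{Sh} and
\cite{BBST}. Propositions \ref{prop:exist} and \ref{prop:loc}(2) are
condensed forms of \cite[Theorems 3.1 and 6.2]{YZ2}, and the routine
passages between modules and sheaves parallel
\cite[Sections 1 and 3]{YZ3}.

The paper is arranged as follows. Section 1 sets up the ringed
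schemes. Section 2 recalls the affine theory and proves the vanishing
of negative extensions. Section 3 treats support and localization, and
Section 4 treats gluing. Theorem \ref{thm:A} is proved in Section 5.
In Section 6 we recover the other main result of \cite{YZ3}, on the
rigid perverse t-structure.

\section{Differential Ringed Schemes} \label{sec1}

We fix a field $\kk$ and write $\otimes$ for $\otimes_{\kk}$. Rings
are $\kk$-algebras, ``noetherian'' means noetherian on both sides, and
$A$-bimodules are left modules over $A^{\en} := A \otimes A^{\op}$. The
derived category of left modules over a ring or sheaf of rings $A$ is
$\sD(A)$. The subscripts f and c indicate finitely generated and
coherent cohomology.

\begin{dfn}[\cite{YZ3}]
A {\em differential quasi-coherent ringed scheme of finite type} is a
finite type $\kk$-scheme $X$, with a homomorphism of sheaves of rings
$\cO_X \to \cA$, such that $\cA$ admits an exhaustive ring filtration
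$0 = F_{-1} \cA \subset F_0 \cA \subset \cdots$ with these properties:
\begin{enumerate}
\item[(i)] The $F_i \cA$ are $\cO_X$-sub-bimodules, quasi-coherent on
both sides.
\item[(ii)] The center of $\gr \cA$ contains the image of $\cO_X$ and
is a quasi-coherent $\cO_X$-algebra of finite type, and $\gr \cA$ is a
coherent module over it.
\end{enumerate}
\end{dfn}

Such a pair $(X, \cA)$ is fixed from now on. The letters $U, V$ denote
affine open sets of $X$, and we write $C_U := \Gamma(U, \cO_X)$ and
$A_U := \Gamma(U, \cA)$. The ring $\gr A_U$ is finite over a finitely
generated graded central subalgebra containing the image of $C_U$.
Hence $A_U$ is noetherian. For $c \in C_U$ the operator $\ad(c)$ lowers
the filtration of $A_U$, so it is locally nilpotent. The same remarks
apply to $C_U \otimes C_V \to A_U \otimes A_V^{\op}$. If $V \subset U$,
quasi-coherence gives
$A_V = C_V \otimes_{C_U} A_U = A_U \otimes_{C_U} C_V$. So $A_V$ is flat
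over $A_U$ on both sides, and $A_V \otimes_{A_U} A_V = A_V$.

\begin{lem} \label{lem:ore}
Let $s$ be an element of a ring $B$, with $\ad(s)$ locally nilpotent.
\begin{enumerate}
\item The left and right ring of fractions $B_s$ exists.
\item If $s$ acts locally nilpotently on a $B$-module $M$, and
bijectively on a $B$-module $N$, then $\RHom_B(M, N) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\ad(s)^n(b) = 0$ then
$s^{n+m} b = \sum_{i < n} \binom{n+m}{i} \ad(s)^i(b)\, s^{n+m-i}$.
This element lies in $B s^m$, and it is zero if $b s^m = 0$. These are
the Ore and torsion conditions on one side, and the other side is
symmetric.

(2) The ring $B_s$ is flat over $B$, $N$ is a $B_s$-module, and
$B_s \otimes_B M = 0$.
\end{proof}

Let $C := C_U \otimes C_V$ and $B := A_U \otimes A_V^{\op}$. By the
lemma, for each $s \in C$ we have a ring
$B_s = C_s \otimes_C B = B \otimes_C C_s$. These rings form a sheaf on
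$U \times V$, quasi-coherent on both sides. The ring $B_s$ is unchanged
when $U \times V$ is replaced by a smaller affine rectangle containing
$\{ s \neq 0 \}$. So these sheaves glue to a sheaf of rings
$\cA^{\en}$ on $X^2$, with
\[ \Gamma(U \times V, \cA^{\en}) = A_U \otimes A_V^{\op} . \]
This is the product $(X^2, \cA^{\en})$ of \cite{YZ3}. The rings $B_s$
are noetherian, and flat over $A_U$ and $A_V^{\op}$. Hence $\cA^{\en}$
is noetherian, and flat over $\rp_1^{-1} \cA$ and
$\rp_2^{-1} \cA^{\op}$, where $\rp_1, \rp_2 : X^2 \to X$ are the
projections.

Sheafification $M \mapsto \widetilde{M}$ of $A_U$-modules is exact and
left adjoint to $\Gamma(U, -)$. By Serre's vanishing theorem, it and
$\rR\Gamma(U, -)$ are inverse equivalences between $\Db(A_U)$ and the
full subcategory of $\Db(\cA|_U)$ of complexes with quasi-coherent
cohomology. Here $\Dbf$ corresponds to $\Dbc$, and restriction to
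$V \subset U$ corresponds to $A_V \otimes_{A_U} -$. The same holds for
$\cA^{\op}$ and $\cA^{\en}$.

\section{Rigid Dualizing Complexes over Rings}

In this section $A$ and $A^{\en}$ are noetherian. Choose a resolution
$P \to A$ by finitely generated free $A^{\en}$-modules. For bounded
below complexes of bimodules put
\[ M \star N := \Hom_{A^{\en}}(P, M \otimes N)
= \RHom_{A^{\en}}(A, M \otimes N) . \]
The $\Hom$ uses the {\em outer} action, which is on the left of $M$ and
the right of $N$. The remaining {\em inner} action makes $M \star N$ a
complex of bimodules. If $M$ is only a complex of left modules, then so
is $M \star N$. The operation preserves quasi-isomorphisms in each
variable.

\begin{dfn}[\cite{Ye1}, \cite{VdB}]
A complex $R \in \Db(A^{\en})$ is {\em dualizing} if on each side it
has finite injective dimension and finitely generated cohomology, and
the canonical morphisms $A \to \RHom_A(R, R)$ and
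$A \to \RHom_{A^{\op}}(R, R)$ in $\sD(A^{\en})$ are isomorphisms. A
{\em rigid dualizing complex} is a dualizing complex $R$ with an
isomorphism $\rho : R \iso R \star R$ in $\sD(A^{\en})$. A morphism
$\theta : (R, \rho) \to (R', \rho')$ is {\em rigid} if
$\rho' \theta = (\theta \star \theta) \rho$.
\end{dfn}

These are the results we quote.

\begin{thm} \label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Corollary 8.7]{VdB}; see also
\cite[Section 6]{YZ1})} Suppose $A$ has a nonnegative exhaustive
filtration $G$, with $G_0 A = \kk$ and $\gr^G A$ commutative and
finitely generated. Then $A$ has a rigid dualizing complex.
\item \textup{(\cite[Proposition 8.2]{VdB}, \cite[Theorem 5.2]{Ye2})}
Between two rigid dualizing complexes over $A$ there is exactly one
rigid isomorphism.
\item \textup{(\cite[Proposition 1.3]{YZ1})} If $R$ is dualizing and
$M \in \Dbf(A)$, then $\RHom_A(M, R)$ lies in $\Dbf(A^{\op})$, and the
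evaluation $M \to \RHom_{A^{\op}}(\RHom_A(M, R), R)$ is an isomorphism.
The same holds with the sides exchanged.
\end{enumerate}
\end{thm}

\begin{prop} \label{prop:exist}
Each ring $A = A_U$ has a rigid dualizing complex.
\end{prop}

\begin{proof}
We may assume $A \neq 0$. Choose finitely many $z_i, b_j \in A$ such
that the symbols of the $z_i$ generate a central subalgebra of
$\gr^F A$, over which $\gr^F A$ is spanned by $1$ and the symbols of
the $b_j$. Write $|x|$ for the $F$-degree of a generator $x$, and
extend this degree additively to words. Call a word {\em standard} if
it is a product of $z_i$'s followed by at most one $b_j$. By induction
on $d$, standard words of degree $\leq d$ span $F_d A$. So $[z_i, x]$
is a linear combination of standard words of degree $< |z_i| + |x|$,
and $b_i b_j$ is one of standard words of degree $\leq |b_i| + |b_j|$.

Fix these finitely many relations, and let $l \geq 1$ exceed the
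lengths of the words in them. Give $z_i$ the weight $2l|z_i| + 1$ and
$b_j$ the weight $2l|b_j| + l$. A standard word of degree $d$ and
length $< l$ has weight $< 2l(d+1)$. So the relations express
$[z_i, x]$ and $b_i b_j$ by words of smaller weight than $z_i x$ and
$b_i b_j$ respectively. Let $G_p A$ be the span of all words of weight
$\leq p$. Then $G_0 A = \kk$, and $\gr^G A$ is generated by the classes
of the $z_i$, which are central, and the classes of the $b_j$, whose
pairwise products vanish. Thus $\gr^G A$ is commutative, and Theorem
\ref{thm:known}(1) applies.
\end{proof}

For $L, M \in \Db(A^{\en})$, the tensor-Hom adjunction for
$L = L \otimes^{\mathrm{L}}_A A$ reads
\begin{equation} \label{eqn:adj}
\RHom_{A^{\en}}(L, M) \cong
\RHom_{A^{\en}} \bigl( A, \RHom_A(L, M) \bigr) .
\end{equation}

\begin{lem} \label{lem:ext}
If $R$ is dualizing, then $\Ext^i_{A^{\en}}(R, R) = 0$ for all $i < 0$.
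\end{lem}

\begin{proof}
Since $\RHom_A(R, R) \cong A$, formula (\ref{eqn:adj}) identifies this
group with $\Ext^i_{A^{\en}}(A, A)$.
\end{proof}

\section{Support and Localization}

\begin{thm} \label{thm:support}
Suppose $A$ and $A^{\en}$ are noetherian, $R$ is a rigid dualizing
complex over $A$, and $c \in A$. If $\ad(c)$ is locally nilpotent on
$A$, then it is locally nilpotent on every $\rH^i R$.
\end{thm}

\begin{proof}
Let $L$ be a bounded above complex of projective $A$-modules with
finitely generated cohomology, and let $E$ and $N$ be bounded complexes
over $\kk$ and $A$ respectively. The natural map
\begin{equation} \label{eqn:move}
E \otimes \Hom_A(L, N) \to \Hom_A(L, E \otimes N)
\end{equation}
is a quasi-isomorphism, since $L$ is homotopy equivalent to a bounded
above complex of finitely generated free modules. This map respects any
further actions on $L$, $E$ and $N$. The same is true over $A^{\op}$.

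\medskip \noindent
Step 1. We show that $M \star R \cong M$ in $\sD(A^{\en})$ for every
bimodule $M$. First let $M$ be a finitely generated left module, and
put $L := \RHom_A(M, R)$. Biduality, (\ref{eqn:move}) and rigidity give
isomorphisms in $\sD(A)$, natural in $M$:
\[ M \star R \cong \RHom_{A^{\op}}(L, R) \star R
\cong \RHom_{A^{\op}}(L, R \star R)
\cong \RHom_{A^{\op}}(L, R) \cong M . \]
The terms of $P$ are finitely generated and free, so $- \star R$
commutes with filtered colimits. Hence for every left module $M$ the
cohomology of $M \star R$ is concentrated in degree $0$, and is
naturally isomorphic to $M$. When $M$ is a bimodule, naturality shows
that this isomorphism respects the right action too.

\medskip \noindent
Step 2. For any bimodule $M$, Step 1 and (\ref{eqn:move}) give
\[ \RHom_A(R, M) \cong \RHom_A(R, M \star R)
\cong M \star \RHom_A(R, R) \cong M \star A \]
in $\sD(A^{\en})$. By (\ref{eqn:adj}) it follows that
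\begin{equation} \label{eqn:corep}
\RHom_{A^{\en}}(R, M) \cong
\Hom_{A^{\en}} \bigl( P, \Hom_{A^{\en}}(P, M \otimes A) \bigr)
\cong \RHom_B(A \otimes A, M \otimes A) .
\end{equation}
Here $B := A^{\en} \otimes A^{\en}$ acts on $A \otimes A$ factor by
factor, and on $M \otimes A$ by the inner and outer actions.

\medskip \noindent
Step 3. Put $f := c \otimes 1 - 1 \otimes c \in A^{\en}$ and
$g := f \otimes 1 + 1 \otimes f \in B$. The operators $\ad(f)$ on
$A^{\en}$, $\ad(g)$ on $B$ and $g$ on $A \otimes A$ are sums of
commuting locally nilpotent operators, so they are locally nilpotent.
On $M \otimes A$ we have
\[ \begin{aligned}
g (m \otimes a)
& = (m \otimes ca - mc \otimes a) + (cm \otimes a - m \otimes ac) \\
& = [c, m] \otimes a + m \otimes [c, a] .
\end{aligned} \]
Suppose $f$ acts bijectively on $M$. Then $g$ acts on $M \otimes A$ as
the sum of a bijective operator and a locally nilpotent operator that
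commute, hence bijectively. By Lemma \ref{lem:ore}(2) and
(\ref{eqn:corep}) we get $\RHom_{A^{\en}}(R, M) = 0$.

This applies to the cohomology modules of the bounded complex
$R_f := (A^{\en})_f \otimes_{A^{\en}} R$, so
$\RHom_{A^{\en}}(R, R_f) = 0$. In particular the localization maps
$\rH^i R \to (\rH^i R)_f$ are zero. Thus every element of $\rH^i R$ is
killed by a power of $f$.
\end{proof}

Now let $V \subset U$, $A := A_U$ and $A' := A_V$. The complex
$(A')^{\en} \otimes_{A^{\en}} P$ is a free resolution of $A'$. So on
complexes of $A'$-bimodules the operation $\star$ is the same whether
it is formed over $A$ or over $A'$.

\begin{dfn}[\cite{YZ2}]
Let $(R, \rho)$ and $(R', \rho')$ be rigid dualizing complexes over $A$
and $A'$. A morphism $q : R \to R'$ in $\sD(A^{\en})$ is a
{\em rigid localization morphism} if it induces isomorphisms
$A' \otimes_A R \cong R' \cong R \otimes_A A'$, and
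$\rho' q = (q \star q) \rho$.
\end{dfn}

Rigid localization morphisms are closed under composition. For $V = U$
they are the rigid isomorphisms.

\begin{prop} \label{prop:loc}
Let $(R, \rho)$ and $(R', \rho')$ be as in the definition.
\begin{enumerate}
\item The cohomology of $\widetilde{R}$ is supported on the diagonal of
$U^2$.
\item There is exactly one rigid localization morphism $R \to R'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The diagonal is the common zero locus of the functions
$c \otimes 1 - 1 \otimes c$, $c \in C_U$. Apply Theorem
\ref{thm:support}.

(2) Put $S := A' \otimes_A R \otimes_A A'$, with its canonical morphism
$e : R \to S$. The sets $V \times U$, $V^2$ and $U \times V$ have the
same intersection with the diagonal, so by (1) each sheaf
$\rH^i \widetilde{R}$ has the same sections on all three. This says
that $A' \otimes_A R \to S \leftarrow R \otimes_A A'$ are
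quasi-isomorphisms. In particular the cohomology of $S$ is finitely
generated on each side. Resolving $M \in \Dbf(A)$ by finitely generated
free modules, we get
\begin{equation} \label{eqn:loc}
\RHom_A(M, R) \otimes_A A' \iso \RHom_A(M, S)
\cong \RHom_{A'}(A' \otimes_A M, S) .
\end{equation}
Any finitely generated $A'$-module equals $A' \otimes_A M$, where $M$
is the $A$-submodule spanned by a finite set of generators. So
(\ref{eqn:loc}) shows that $S$ has finite injective dimension over
$A'$. For $M = R$ it shows that the canonical morphism
$A' \to \RHom_{A'}(S, S)$ is an isomorphism. By symmetry $S$ is
dualizing.

Since the terms of $P$ are finitely generated and free, $e \star e$
induces an isomorphism
\[ A' \otimes_A (R \star R) \otimes_A A'
= (R \otimes_A A') \star (A' \otimes_A R) \iso S \star S . \]
So localizing $\rho$ gives an isomorphism $\sigma : S \iso S \star S$
with $\sigma e = (e \star e) \rho$.

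By adjunction, each morphism $q : R \to R'$ in $\sD(A^{\en})$ equals
$\theta e$ for a unique $\theta : S \to R'$ in $\sD((A')^{\en})$. The
first condition on $q$ says that $\theta$ is an isomorphism. The second
says that $\rho' \theta e = (\theta \star \theta) \sigma e$, and by the
same adjunction this means that $\theta$ is rigid. By Theorem
\ref{thm:known}(2) there is exactly one such $\theta$.
\end{proof}

\section{Gluing Complexes on Ringed Spaces}

Let $\cE$ be a sheaf of rings on a quasi-compact space $Y$, and let
$\fB$ be a basis of the topology. Suppose we are given complexes
$\cK_U \in \Db(\cE|_U)$ for $U \in \fB$, and isomorphisms
$\theta_{V/U} : \cK_U|_V \iso \cK_V$ for $V \subset U$ in $\fB$, such
that $\theta_{V'/V} \circ \theta_{V/U}|_{V'} = \theta_{V'/U}$ for
$V' \subset V \subset U$. A {\em solution} on an open set $W$ is a
complex $\cK \in \Db(\cE|_W)$ with isomorphisms
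$\phi_U : \cK|_U \iso \cK_U$, for all $U \in \fB$ contained in $W$,
such that $\theta_{V/U} \circ \phi_U|_V = \phi_V$.

\begin{lem}[{cf.\ \cite[3.2.4]{BBD}}] \label{lem:glue}
Assume $\Ext^i_{\cE|_U}(\cK_U, \cK_U) = 0$ for all $U \in \fB$ and
$i < 0$. Then there is a solution on $Y$, unique up to a unique
isomorphism compatible with the $\phi_U$.
\end{lem}

\begin{proof}
Suppose $\cK, \cL \in \Db(\cE|_W)$ are both locally isomorphic to the
$\cK_U$. Then $\mathcal{H} := \rR\cHom_{\cE}(\cK, \cL)$ has no
cohomology sheaves in negative degrees. So for open $W' \subset W$,
\[ \Hom_{\sD(\cE|_{W'})}(\cK|_{W'}, \cL|_{W'})
= \rH^0 \rR\Gamma(W', \mathcal{H}) = \Gamma(W', \rH^0 \mathcal{H}) . \]
Thus morphisms from $\cK$ to $\cL$ form a sheaf. It follows that two
solutions on any open set are uniquely isomorphic.

Each $\cK_U$ is a solution on $U$. By quasi-compactness, it remains to
construct a solution on $W = W_1 \cup W_2$ from solutions $\cK_1$ and
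$\cK_2$ on $W_1$ and $W_2$. Put $W_0 := W_1 \cap W_2$ and
$\cK_0 := \cK_1|_{W_0}$, and let $\alpha : \cK_0 \iso \cK_2|_{W_0}$ be
the isomorphism of solutions. Write $j_{i!}$ for extension by zero from
$W_i$ to $W$, and choose a distinguished triangle
\[ j_{0!} \cK_0 \xrightarrow{(1, -\alpha)}
j_{1!} \cK_1 \oplus j_{2!} \cK_2 \to \cK \to j_{0!} \cK_0[1] . \]
On $W_1$ the second component of the first arrow is invertible, and on
$W_2$ the first component is. So the middle arrow gives isomorphisms
$\cK_i \iso \cK|_{W_i}$ for $i = 1, 2$, and on $W_0$ they agree via
$\alpha$. This defines compatible isomorphisms $\phi_V$ for all
$V \in \fB$ contained in $W_1$ or in $W_2$. For an arbitrary
$U \in \fB$ in $W$, the morphisms $\theta_{V/U}^{-1} \phi_V$, for such
$V \subset U$, glue to an isomorphism $\phi_U$. The required identities
hold locally, hence globally.
\end{proof}

\section{Rigid Dualizing Complexes over Ringed Schemes}

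\begin{dfn}[\cite{YZ3}] \label{dfn:global}
Assume $X$ is separated. A complex $\cR \in \Dbc(\cA^{\en})$ is
{\em dualizing} if the functors
\[ \begin{aligned}
\rD \cM & := \rR \rp_{2*} \rR\cHom_{\rp_1^{-1} \cA}
(\rp_1^{-1} \cM, \cR) , \\
\rD^{\op} \cN & := \rR \rp_{1*} \rR\cHom_{\rp_2^{-1} \cA^{\op}}
(\rp_2^{-1} \cN, \cR)
\end{aligned} \]
have the following property.
\begin{enumerate}
\item[($*$)] They have finite cohomological dimension on coherent
modules, they interchange $\Dbc(\cA)$ and $\Dbc(\cA^{\op})$, and on
these categories the evaluation morphisms $1 \to \rD^{\op} \rD$ and
$1 \to \rD \rD^{\op}$ are isomorphisms.
\end{enumerate}
A {\em rigid dualizing complex} over $\cA$ is a dualizing complex $\cR$
with cohomology supported on the diagonal, together with a family
$\brho = \{ \rho_U \}$ such that:
\begin{enumerate}
\item[(i)] For each affine open set $U$, the pair
$(\rR\Gamma(U^2, \cR), \rho_U)$ is a rigid dualizing complex over
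$A_U$.
\item[(ii)] For $V \subset U$, the restriction
$\rR\Gamma(U^2, \cR) \to \rR\Gamma(V^2, \cR)$ is a rigid localization
morphism.
\end{enumerate}
An {\em isomorphism} of rigid dualizing complexes is an isomorphism in
$\Dbc(\cA^{\en})$ that induces a rigid isomorphism over every $A_U$.
\end{dfn}

We carry out the gluing on $X$ itself, and for this $X$ need not be
separated. Let $\Delta : X \to X^2$ be the diagonal and
$\cE := \Delta^{-1} \cA^{\en}$. If $W \subset X$ is open and separated,
then $\Delta : W \to W^2$ is a closed embedding. So the exact functors
$\Delta_*$ and $\Delta^{-1}$ identify $\Db(\cE|_W)$ with the full
subcategory of $\Db(\cA^{\en}|_{W^2})$ of complexes with cohomology
supported on the diagonal. This identification respects restriction and
$\rR\Gamma$.

Using Proposition \ref{prop:exist}, choose a rigid dualizing complex
$(R_U, \rho_U)$ over every $A_U$, and put
$\cK_U := \Delta^{-1} \widetilde{R}_U$. By Proposition
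\ref{prop:loc}(1) we have $\Delta_* \cK_U \cong \widetilde{R}_U$. So
Lemma \ref{lem:ext} gives
\[ \Ext^i_{\cE|_U}(\cK_U, \cK_U) \cong
\Ext^i_{A_U^{\en}}(R_U, R_U) = 0 \quad \text{for } i < 0 . \]
The rigid localization morphisms $q_{V/U} : R_U \to R_V$ of Proposition
\ref{prop:loc}(2) induce isomorphisms
$\theta_{V/U} : \cK_U|_V \iso \cK_V$. These are transitive because the
$q_{V/U}$ are unique. Lemma \ref{lem:glue} now provides a solution
$\cK \in \Db(\cE)$. In particular there are isomorphisms
\begin{equation} \label{eqn:sections}
\rR\Gamma(U, \cK) \cong R_U
\end{equation}
in $\sD(A_U^{\en})$, under which restriction becomes $q_{V/U}$.

Choose a bounded below injective resolution $\cK \to \cI$ over $\cE$.
By flatness, the terms of $\cI$ are injective over $\cA$ and over
$\cA^{\op}$.

\begin{lem} \label{lem:dual}
The functors $\rD := \cHom_{\cA}(-, \cI)$ and
$\rD^{\op} := \cHom_{\cA^{\op}}(-, \cI)$ have property $(*)$. For
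$\cM \in \Dbc(\cA)$, the complex $(\rD \cM)|_U$ is isomorphic to the
sheafification of $\RHom_{A_U}(\rR\Gamma(U, \cM), R_U)$.
\end{lem}

\begin{proof}
The assertions can be checked on finitely many affine open sets. So
assume $X = U$, $A = A_U$ and $\cM = \widetilde{M}$, where $M$ is a
complex with bounded finitely generated cohomology. For $V \subset U$
put $I_V := \Gamma(V, \cI)$. This complex represents $R_V$, and its
terms are injective over $A$ because sheafification is exact. Hence
\[ \Gamma(V, \rD \widetilde{M}) = \Hom_A(M, I_V)
\cong \RHom_A(M, R_V) . \]
Put $N := \Hom_A(M, I_U)$. By (\ref{eqn:loc}), the canonical map
$\widetilde{N} \to \rD \widetilde{M}$ is a quasi-isomorphism on
sections over every $V$, hence a quasi-isomorphism. This gives the
formula for $\rD \cM$. Since $R_U$ is dualizing, coherence and finite
cohomological dimension follow. The case of $\rD^{\op}$ is symmetric.

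Finally put $M' := \Hom_{A^{\op}}(N, I_U)$, and consider the diagram
\[ \begin{CD}
\widetilde{M} @>>> \rD^{\op} \rD \widetilde{M} \\
@VVV @VVV \\
\widetilde{M'} @>>> \rD^{\op} \widetilde{N} .
\end{CD} \]
It commutes, as both composites are given by evaluation on $M$. The
right and bottom arrows are quasi-isomorphisms by what was just shown,
and the left arrow is one by Theorem \ref{thm:known}(3). So the top
arrow is one too. The same argument applies to $\rD \rD^{\op}$.
\end{proof}

\begin{thm} \label{thm:main}
Let $(X, \cA)$ be a differential quasi-coherent ringed scheme of finite
type over $\kk$, with $X$ separated. Then a rigid dualizing complex
$(\cR, \brho)$ over $\cA$ exists, and between any two there is exactly
one isomorphism.
\end{thm}

\begin{proof}
Put $\cR := \Delta_* \cK$. It vanishes off the closed set $\Delta(X)$,
and $\cR|_{U^2} \cong \widetilde{R}_U$. So $\cR \in \Dbc(\cA^{\en})$.
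The complex $\Delta_* \cI$ is an injective resolution of $\cR$, and
\[ \cHom_{\rp_1^{-1} \cA}(\rp_1^{-1} \cM, \Delta_* \cI)
= \Delta_* \cHom_{\cA}(\cM, \cI) , \]
with a similar formula on the other side. Since
$\rR \rp_{i*} \Delta_*$ is the identity, the functors and evaluation
morphisms attached to $\cR$ are those of Lemma \ref{lem:dual}. Thus
$\cR$ is dualizing. By (\ref{eqn:sections}), the isomorphisms $\rho_U$
make it rigid.

Let $(\cR', \brho')$ be any rigid dualizing complex over $\cA$. For
each $U$, the unique rigid isomorphism
$\rR\Gamma(U^2, \cR') \iso R_U$ corresponds to an isomorphism
$\phi'_U : (\Delta^{-1} \cR')|_U \iso \cK_U$. For $V \subset U$, the
two composites $\rR\Gamma(U^2, \cR') \to R_V$, through $R_U$ and
through $\rR\Gamma(V^2, \cR')$, are rigid localization morphisms. By
Proposition \ref{prop:loc}(2) they are equal, so
$(\Delta^{-1} \cR', \{ \phi'_U \})$ is a solution on $X$. By Theorem
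\ref{thm:known}(2), an isomorphism $\cR' \iso \cR$ is rigid over every
$A_U$ exactly when it is an isomorphism of solutions. Lemma
\ref{lem:glue} says that there is precisely one of these.
\end{proof}

\section{A Complement: The Rigid Perverse t-Structure}

Here $X$ is not assumed to be separated. Following \cite{YZ3}, let
${}^{p}\Dbc(\cA)^{\leq 0}$, respectively ${}^{p}\Dbc(\cA)^{\geq 0}$,
consist of the $\cM \in \Dbc(\cA)$ such that
\[ \Ext^i_{A_U}(\rR\Gamma(U, \cM), R_U) = 0 \]
for all affine open sets $U$ and all $i < 0$, respectively all $i > 0$.

\begin{cor}[\cite{YZ3}]
These two subcategories form a t-structure on $\Dbc(\cA)$. As $W$ runs
over the open sets of $X$, the hearts ${}^{p}\Dbc(\cA|_W)^0$ form a
stack of abelian categories.
\end{cor}

\begin{proof}
By Lemma \ref{lem:dual}, the two conditions say that
$\rH^i \rD \cM = 0$ for $i < 0$, respectively $i > 0$. So the pair is
the standard t-structure of $\Dbc(\cA^{\op})$, transported by the
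duality $\rD$. The functors $\rD$ and $\rD^{\op}$ and the evaluation
morphisms commute with restriction to open sets. They therefore
identify the hearts with the opposite of the stack of coherent
$\cA^{\op}$-modules.
\end{proof}

\end{document}
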